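# Admissible growth of frequently hypercyclic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drasin and Saksman found the optimal growth of entire functions that are frequently hypercyclic for differentiation. We prove that, for every weighted shift on the plane or on a disc, any growth bound attainable in quadratic mean is attainable for the maximum modulus, at all radii. We characterize all admissible majorants for every chaotic shift when $2\le p\le\infty$, and for differentiation when $1\le p\le\infty$. We also find the optimal pointwise growth of frequently hypercyclic harmonic functions on $\mathbb R^N$. The main tool is a multiplier theorem for arbitrary power series.

## 1. Introduction

Let $H_R$, $0<R\le\infty$, be the space of holomorphic functions on $|z|<R$. For $f=\sum\hat f(n)z^n$, let $M_p(f,r)$ be its $L^p$ mean on $|z|=r$, and put $\mu(f,r)=\max_n|\hat f(n)|r^n$. Call $A\subset\mathbb N=\{0,1,\dots\}$ **large** if its lower density $\liminf|A\cap[0,n]|/n$ is positive. A vector $f$ is *frequently hypercyclic* (FHC) for an operator $B$ if $\{n:B^nf\in U\}$ is large for every nonempty open set $U$. Nonzero multiples of FHC vectors are FHC.

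A *weighted shift* is a continuous operator on $H_R$ of the form
$$B\sum c_nz^n=\sum w_{n+1}c_{n+1}z^n,\qquad w_n\ne0.$$
Put $\gamma_0=1$ and $\gamma_n=(w_1\cdots w_n)^{-1}$. The shift is *chaotic* exactly when $\sum\gamma_nz^n\in H_R$ [9]; this may be taken as the definition here. In that case write
$$S(r)=\Big(\sum|\gamma_n|^2r^{2n}\Big)^{1/2},\qquad \mu(r)=\max_n|\gamma_n|r^n.$$
Differentiation $D$ is the case $R=\infty$, $w_n=n$. For it, $S(r)\asymp e^rr^{-1/4}$ and $\mu(r)\asymp e^rr^{-1/2}$ as $r\to\infty$.

A function $\psi:(0,R)\to(0,\infty)$ is **$p$-admissible** if some FHC function satisfies $M_p(f,r)\le\psi(r)$ for all $r\in(0,R)$.

### Previous results

Let $a(p)=\max\{1/4,1/(2p)\}$. Drasin and Saksman [7] proved that $e^rr^{-a(p)}$ is $p$-admissible for $D$ when $1<p\le\infty$. For $p=1$ an additional factor tending to infinity suffices, by Bonet and Bonilla [6]. The matching lower bounds are in Blasco, Bonilla and Grosse-Erdmann [5]. Mouze [13] treats other notions of density.

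Beyond $D$, the best results known to me leave the following gaps for the maximum modulus.

* For a general chaotic shift on the plane, Agneessens and Grosse-Erdmann [2] obtain $M_\infty(f,r)\le C\sqrt{\log\log\mu(r)}\,S(r)$ outside an exceptional set of radii. See [1, 15] for related random constructions.
* For the Dunkl operator with parameter $\alpha>-1/2$, Bernal-González and Bonilla [4] exclude $o(e^rr^{-\alpha-3/4})$. The bound of [2] exceeds this rate by $\sqrt{\log r}$.
* For $w_n=(1+1/n)^\alpha$ on the unit disc, Mouze and Munnier [14] find the optimal maximum modulus except at $\alpha=1/2$. There they obtain $O(|\log(1-r)|)$.
* For $\partial/\partial x_1$ on harmonic functions in $\mathbb R^N$, Gilmore, Saksman and Tylli [8] attain the optimal rate $e^rr^{3/4-N/2}$ for quadratic means only.

### New results

The first theorem needs no regularity of the weights, and does not assume chaos.

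**Theorem 1.** *Let $g$ be FHC for a weighted shift on $H_R$. Then there is an FHC function $f$ with $|\hat f(n)|\le|\hat g(n)|$ for all $n$ and*
$$M_\infty(f,r)\le M_2(g,r)\qquad(0<r<R).$$
*Thus the $p$-admissible functions are the same for all $2\le p\le\infty$.*

**Theorem 2.** *Let $B$ be a chaotic weighted shift on $H_R$, and let $2\le p\le\infty$.*

(i) *A function $\psi$ is $p$-admissible if and only if, for every $k\ge1$, there is a large set $A_k$ with*
$$k^2\sum_{s\in A_k}\sum_{j=0}^{k-1}|\gamma_{s+j}|^2r^{2(s+j)}\le\psi(r)^2\qquad(0<r<R).\tag{1}$$

(ii) *If $\varphi\ge0$ and $\varphi(r)\to\infty$ as $r\to R$, then $S+\varphi\mu$ is $p$-admissible. In particular, if $\mu=o(S)$, then $cS$ is $p$-admissible for every $c>0$.*

(iii) *Suppose $R=\infty$ and $|\gamma_n|$ is comparable to a log-concave sequence, as it is when $|w_n|$ is nondecreasing. Then (ii) is sharp: every FHC function satisfies*
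$$\limsup_{r\to\infty}\frac{M_2(f,r)}{S(r)}>0,\qquad \limsup_{r\to\infty}\frac{M_2(f,r)}{\mu(r)}=\infty.$$

For $B=D$, parts (ii) and (iii) give the Drasin–Saksman theorem for $p\ge2$. In general, (ii) removes the exceptional set in [2]. It replaces the factor $\sqrt{\log\log\mu}$ by an arbitrarily slowly growing one, and by a constant when $\mu=o(S)$. It also closes two of the gaps above.

* For the Dunkl operator, $\gamma_n\asymp1/\Gamma(n+\alpha+3/2)$ by [4, Lemma 1]. Stirling's formula gives $S\asymp e^rr^{-\alpha-3/4}$ and $\mu\asymp e^rr^{-\alpha-1}$. So the optimal maximum modulus is $e^rr^{-\alpha-3/4}$.
* For $w_n=(1+1/n)^{1/2}$ on the unit disc, $\mu=1$ and $S(r)^2\sim|\log(1-r)|$. So $M_\infty(f,r)=O(|\log(1-r)|^{1/2})$ as $r\to1$ is attainable. This is optimal: an FHC function has $|\hat f(n)|^2\ge1/(n+1)$ on a large set, and partial summation gives $M_2(f,r)\ge cS(r)$ near $r=1$.

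For differentiation we determine all admissible majorants for all $p$.

**Theorem 3.** *Let $B=D$, $1\le p\le\infty$ and $\theta=\frac12-a(p)$. For an arbitrary positive function $\psi$, put $\beta_n=n!\inf_{r>0}\psi(r)r^{-n}$.*

(i) *For $p>1$, $\psi$ is $p$-admissible if and only if $\{n:\beta_n\ge\varepsilon n^\theta\}$ is large for some $\varepsilon>0$.*

(ii) *$\psi$ is $1$-admissible if and only if $\{n:\beta_n\ge K\}$ is large for every $K$.*

This contains all three parts of the main theorem of [7]. Indeed, $\psi=ce^rr^{-a(p)}$ gives $\beta_n\asymp n^\theta$. For $p=1$, a further factor $\varphi\ge1$ tending to infinity gives $\beta_n\to\infty$. The optimality statements follow from $\beta_n\le n!\,\psi(n)n^{-n}$.

**Theorem 4.** *For $N\ge3$ and $c>0$ there is a harmonic function $h$ on $\mathbb R^N$, FHC for $\partial/\partial x_1$ on the space of real harmonic functions, with*
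$$|h(x)|\le c\,e^{|x|}|x|^{3/4-N/2}\qquad(x\ne0).$$

By [5, Theorem 4.2], $c$ cannot be replaced by a function tending to zero, even for quadratic means.

To state the main tool, call $x:\mathbb N\to[-1,1]$ an **$A$-multiplier** if it vanishes off $A$ and $\{n:x_n=1\}$ is large. Write $x*g=\sum x_n\hat g(n)z^n$.

**Theorem 5.** *Let $g_1,\dots,g_d\in H_R$, let $A$ be large, and let $\varepsilon>0$. There is an $A$-multiplier $x$ such that*
$$M_\infty(x*g_i,r)\le\varepsilon M_2(g_i,r)+4\mu(g_i,r)\qquad(1\le i\le d,\ 0<r<R).$$

The theorem of de Leeuw, Kahane and Katznelson [10] produces bounded functions whose Fourier coefficients dominate a given $\ell^2$ sequence. Here no coefficient may increase, a large set of coefficients is kept exactly, and all circles are controlled together.

We use the partial colouring lemma of Lovett and Meka [11] in place of Rudin–Shapiro polynomials. The use of partial colouring to construct flat polynomials goes back to Spencer [16]. To add infinitely many blocks without loss, we force each block to have many zeros where the sum of the preceding blocks is large.

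Sections 2 and 3 prove Theorem 5. Sections 4–6 deduce the other theorems.

## 2. Multipliers with a logarithmic dependence on the density

**Lemma 2.1** (Lovett–Meka). *Let $v_j\in\mathbb R^n$ and $\lambda_j\ge0$ be countable families with $\sum_je^{-\lambda_j^2/16}\le n/16$. There is $x\in[-1,1]^n$ with $|\langle x,v_j\rangle|\le\lambda_j\|v_j\|_2$ for all $j$, and with at least $n/4$ coordinates equal to $1$.*

The Main Partial Coloring Lemma of [11], with starting point $0$, treats finite families. For any small $\tau>0$ it gives at least $n/2$ coordinates with $|x_i|\ge1-\tau$. Our version follows by compactness, replacing $x$ by $-x$ if necessary.

**Lemma 2.2.** *Let $J\subset[N,2N)$ be a set of integers, where $N\ge1$ is an integer. Let $(c_n)_{n\in J}\ne0$ and $s(r)^2=\sum_J|c_n|^2r^{2n}$. For $0<\eta\le1$, the set*
$$\mathcal V=\{\omega\,(c_nz^n)_{n\in J}/s(|z|):z\ne0,\ |\omega|=1\}\subset\ell^2(J)$$
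*contains an $\eta$-net with at most $10^3N\eta^{-3}$ points.*

*Proof.* If only one $c_n$ is nonzero, $\mathcal V$ is a unit circle and the claim is clear. Otherwise put $V_n(y,t)=c_ne^{n(y+it)}/s(e^y)$. Let $m(y)$ and $\sigma(y)>0$ be the mean and standard deviation of the probability distribution $(|V_n|^2)_{n\in J}$. Then
$$\partial_yV_n=(n-m)V_n,\qquad\|\partial_yV\|_2=\sigma,\qquad m'=2\sigma^2.$$
Hence $\int_{\mathbb R}\sigma^2\,dy\le N/2$. An integer-valued distribution satisfies $\sigma^2\ge\{m\}(1-\{m\})$, where braces denote the fractional part. Therefore
$$\ell:=\int_{\mathbb R}\sigma\,dy=\int\frac{dm}{2\sigma}\le\frac{\pi N}2.$$
Also $\ell\ge\sqrt2$, because the limits of $V(y,0)$ as $y\to\pm\infty$ are orthogonal unit vectors.

Put $\tau=\eta/3$. Divide $\mathbb R$ into at most $\pi N/\tau$ intervals $Y$ with $\tau/2\le\int_Y\sigma\le\tau$. Choose $y_Y\in Y$ with $\sigma(y_Y)\int_Y\sigma\le\int_Y\sigma^2$. Then $\sum_Y\sigma(y_Y)\le N/\tau$, and $\|V(y,t)-V(y_Y,t)\|_2\le\tau$ for $y\in Y$.

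The curve $t\mapsto e^{-im(y_Y)t}V(y_Y,t)$, $0\le t\le2\pi$, has length $2\pi\sigma(y_Y)$. It thus has a $\tau$-net of at most $1+\pi\sigma(y_Y)/\tau$ points. These nets have at most $2\pi N/\tau^2$ points in total. Multiply them by the elements of a $\tau$-net of the unit circle with at most $5/\tau$ points. This gives a $3\tau$-net of $\mathcal V$ with at most $270\pi N\eta^{-3}$ points. ∎

**Proposition 2.3.** *Let $g_1,\dots,g_d\in H_R$, and let $A$ have lower density $\delta>0$. There is an $A$-multiplier $x$ with*
$$M_\infty(x*g_i,r)\le C\log(2d/\delta)\,M_2(g_i,r)\qquad(1\le i\le d,\ 0<r<R),$$
*where $C$ is an absolute constant.*

*Proof.* **Step 1: blocks and constants.** Call $l$ good if $|A\cap[2^l,2^{l+1})|\ge\delta2^l/2$. Fix $h$ with $2^{-h}<\delta/4$. If none of $l-h,\dots,l-1$ is good, then $|A\cap[0,2^l)|<\frac34\delta2^l$, which is false for large $l$. So the good exponents have bounded gaps. We can therefore choose integers $N_j$, $j\ge1$, such that the ratios $N_{j+1}/N_j$ are bounded and at least $16$, and such that
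$$J_j=A\cap[N_j,2N_j)\quad\text{satisfies}\quad|J_j|\ge\delta N_j/2.$$

The multiplier will vanish off $\bigcup J_j$. For each of the $d$ functions $g=\sum c_nz^n$, suppressing its index, write
$$f_j=\sum_{n\in J_j}x_nc_nz^n,\quad s_j(r)^2=\sum_{n\in J_j}|c_n|^2r^{2n},\quad F_j=\sum_{i\le j}f_i,\quad T_j^2=\sum_{i\le j}s_i^2,$$
with $F_0=T_0=0$. These finite sums are defined for all $z$ and $r$.

Define positive constants by
$$e^{-\lambda_k^2/16}=\frac{16^{-k}\delta}{128000\,d},\quad K_0=\sum_{k\ge0}2^{1-k}\lambda_k,\quad 256e^{-y^2/2}=\frac\delta{128d},\quad K=2yK_0.$$
Then $K_0\le K\le C\log(2d/\delta)$.

If neither $s_j$ nor $T_{j-1}$ vanishes identically, then
$$r^{-N_j/2}s_j(r)/T_{j-1}(r)\quad\text{is nondecreasing},\tag{2}$$
since $2N_{j-1}\le N_j/2$. So there is a unique $\rho_j>0$ with $s_j(\rho_j)=T_{j-1}(\rho_j)$. Define the grid $G_j$ and its bad part $Z_j$ by
$$G_j=\{\rho_j\omega:\omega^{64N_j}=1\},\qquad Z_j=\{\zeta\in G_j:|F_{j-1}(\zeta)|>KT_{j-1}(\rho_j)\}.$$
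If $s_j\equiv0$ or $T_{j-1}\equiv0$, put $Z_j=\emptyset$.

**Step 2: choice of $x$.** We choose $x$ on $J_1,J_2,\dots$ in turn. It will equal $1$ on at least a quarter of $J_j$, and for each of the $d$ functions it will satisfy
$$|f_j(z)|\le K_0s_j(|z|)\quad(z\in\mathbb C),\qquad f_j=0\text{ on }Z_j.\tag{3}$$
Since $N_{j+1}/N_j$ is bounded, $x$ will be an $A$-multiplier.

Suppose the earlier blocks have been chosen. We first show that
$$|Z_j|\le\delta N_j/(128d),\tag{4}$$
using Azuma's argument [3]. Fix $\omega\in\{\pm1,\pm\sqrt{-1}\}$ and give $G_j$ the uniform probability measure. For $i<j$ let $X_i=\operatorname{Re}(\omega f_i)$ on $G_j$, omitting blocks with $s_i\equiv0$. Then $|X_i|\le a_i:=K_0s_i(\rho_j)$.

By lacunarity, every frequency in a nonempty product of distinct $X_i$ has modulus strictly between $0$ and $64N_j$. Such a product therefore has mean zero. Multiplying the convexity inequalities $e^{\lambda X_i}\le\cosh\lambda a_i+(X_i/a_i)\sinh\lambda a_i$ gives
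$$\mathbb E\,e^{\lambda\sum X_i}\le\prod\cosh\lambda a_i\le\exp\big(\lambda^2K_0^2T_{j-1}(\rho_j)^2/2\big).$$
Thus $\sum X_i>yK_0T_{j-1}(\rho_j)$ has probability at most $e^{-y^2/2}$. Summing over the four values of $\omega$ gives $|Z_j|\le256N_je^{-y^2/2}$, which is (4).

Next we set up a chaining argument. For each function with $s_j\not\equiv0$, take $2^{-k}$-nets $\mathcal N_k$, $k\ge0$, from Lemma 2.2. For $v\in\mathcal N_k$ with $k\ge1$, choose $v^-\in\mathcal N_{k-1}$ within distance $2^{1-k}$. For $k=0$ put $v^-=0$. Apply Lemma 2.1 in $\mathbb R^{J_j}$ with the following constraints, for all $d$ functions together:

* the vectors $\operatorname{Re}(v-v^-)$, $v\in\mathcal N_k$, with threshold $\lambda_k$;
* the real and imaginary parts of $(c_n\zeta^n)_{n\in J_j}$, $\zeta\in Z_j$, with threshold $0$.

Each of the two families contributes at most $\delta N_j/64$ to the sum in Lemma 2.1. The total is at most $|J_j|/16$, so the lemma applies.

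The second family gives $f_j=0$ on $Z_j$. Summing the first along chains gives $|\operatorname{Re}\sum x_nv_n|\le K_0$ on $\bigcup\mathcal N_k$, and hence on $\mathcal V$. Since $\mathcal V$ is invariant under unimodular scalars, (3) follows.

**Step 3: a block is small wherever the preceding sum is large.** Put
$$b_j=\sum_{i\le j}16^{i-j}s_i,\qquad K_1=7K+12K_0.$$
We claim that for $|z|=r>0$,
$$|F_{j-1}(z)|>K_1T_j(r)\quad\Longrightarrow\quad|f_j(z)|\le2K_0\,\frac{b_j(r)^2}{T_j(r)}.\tag{5}$$

The hypothesis implies $T_{j-1}(r)>0$. Write $N=N_j$, $T=T_j(r)$ and $\eta=b_j(r)/T$, so that $s_j(r)\le\eta T$. We must show $|f_j(z)|\le2K_0\eta^2T$. This follows from (3) if $\eta\ge1/2$ or if $s_j(r)\le\eta^2T$. So assume
$$\eta<1/2,\qquad\eta^2T<s_j(r)\le\eta T.$$
Then $s_j(r)<T_{j-1}(r)$, so $\rho:=\rho_j=re^{u/N}$ with $u>0$. By (2), $1\ge e^{u/2}\eta^2$. Thus
$$u\le t:=4\log(1/\eta),\qquad t>2.$$

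For $i<j$ we have $s_i(\rho)\le e^{2uN_i/N}s_i(r)\le\eta^{-1/2}s_i(r)$. Consequently
$$E:=\sum_{i<j}\frac{2N_i}Ns_i(\rho)\le2\eta^{1/2}T,\qquad tE\le6T,$$
where we used $4\eta^{1/2}\log(1/\eta)\le8/e<3$. Also $s_i(\rho)-s_i(r)\le(2uN_i/N)s_i(\rho)$, so
$$s_j(\rho)=T_{j-1}(\rho)\le T+uE\le7T.\tag{6}$$

Put $\zeta(w)=(\rho z/r)e^{w/N}$, so that $\zeta(-u)=z$. By (3), Bernstein's inequality and the maximum principle, the derivative of $F_{j-1}(\zeta(w))$ has modulus at most $K_0E$ on $\operatorname{Re}w\le0$. For real $v$ with $|v|\le t$, it follows that
$$|F_{j-1}(\zeta(iv))|>K_1T-2tK_0E\ge7KT\ge KT_{j-1}(\rho).$$
So every point of $G_j$ on this arc belongs to $Z_j$. The corresponding values of $v$ have spacing $2\pi/64<1/10$. Hence the entire function $\Phi(w)=f_j(\zeta(w))$ has at least $20t-1\ge15t$ distinct zeros on the segment $[-it,it]$.

By (3) and (6), $|\Phi(w)|\le7K_0Te^{2|w|}$. Divide $\Phi$ by the linear factors belonging to these zeros and apply the maximum principle on $|w|\le7t$. This gives
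$$|f_j(z)|=|\Phi(-u)|\le7K_0Te^{14t}\Big(\frac{2t}{6t}\Big)^{15t}\le7K_0Te^{-t}=7K_0\eta^4T\le2K_0\eta^2T,$$
which proves (5).

**Step 4: summation.** Fix $z$ with $0<|z|=r<R$, and fix $m\ge1$. Omit terms with $T_l=0$ below. By Cauchy–Schwarz, $b_l^2\le\frac{16}{15}\sum_{i\le l}16^{i-l}s_i^2$. Moreover $s_i^2/T_i\le2(T_i-T_{i-1})$. Hence
$$\sum_{l\le m}\frac{b_l^2}{T_l}\le\Big(\frac{16}{15}\Big)^2\sum_{i\le m}\frac{s_i^2}{T_i}\le3T_m.$$
Let $j\le m$ be the largest index with $|F_{j-1}(z)|\le K_1T_j(r)$; the index $1$ has this property. Use (3) for block $j$ and (5) for all later blocks. We obtain
$$|F_m(z)|\le(K_1+K_0+6K_0)T_m(r)\le C\log(2d/\delta)M_2(g,r).$$
Let $m\to\infty$. ∎

## 3. Proof of Theorem 5

We remove the dependence on $\delta$ by thinning $A$. The gain is a power of the thinning parameter, while the loss in Proposition 2.3 is logarithmic.

**Lemma 3.1.** *Let $g=\sum c_nz^n\in H_R$, let $A$ have lower density $\delta>0$, and let $L\ge1$ be an integer. There is $\Lambda\subset A$ of lower density $\delta/L^2$ with the following property. For each $r\in(0,R)$, after omitting at most one term,*
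$$\sum_{n\in\Lambda}|c_n|^2r^{2n}\le4M_2(g,r)^2/L.$$

*Proof.* Put $c_n^*=\inf_{0<\rho<R}\mu(g,\rho)\rho^{-n}\ge|c_n|$. Write $|c_n|^2r^{2n}=t_nu_n$, where
$$t_n=(|c_n|/c_n^*)^2\in[0,1],\qquad u_n=(c_n^*r^n)^2,$$
and $0/0=0$. The numbers $t_n$ do not depend on $r$.

For fixed $r$, the sequence $(u_n)$ is bounded by $\mu(g,r)^2$ and tends to zero. It is an infimum of monotone sequences, so $u_n\ge\min(u_l,u_m)$ for $l\le n\le m$. It is therefore nondecreasing up to some index $\nu$ and nonincreasing afterwards. Its total variation is at most $2\mu(g,r)^2$.

Divide $A$ into consecutive groups $\Gamma$ of $L^2$ elements. We form $\Lambda$ by choosing one $n$ from each group, independently of $r$.

If $\min_\Gamma t\le1/L$, choose $n$ where this minimum is attained. For $m\in\Gamma$ we have $t_nu_n\le t_mu_m+L^{-1}\operatorname{osc}_\Gamma u$. Averaging over $m$ gives
$$t_nu_n\le L^{-2}\sum_{m\in\Gamma}t_mu_m+L^{-1}\operatorname{osc}_\Gamma u.$$

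Otherwise choose a median $n$ of $\Gamma$. Unless $\nu\in[\min\Gamma,\max\Gamma]$, the sequence $u$ is monotone on $\Gamma$, and then
$$t_nu_n\le u_n\le2L^{-2}\sum_{m\in\Gamma}u_m\le2L^{-1}\sum_{m\in\Gamma}t_mu_m.$$

At most one group is excluded. The sum over the others is at most $2L^{-1}(M_2(g,r)^2+\mu(g,r)^2)$. ∎

*Proof of Theorem 5.* Let $\delta$ be the lower density of $A$. Apply Lemma 3.1 successively to $g_1,\dots,g_d$. Its estimate passes to subsets, so we obtain $\Lambda\subset A$ of lower density $\delta L^{-2d}$ that works for all $d$ functions.

Fix one of them, $g=\sum c_nz^n$. Call $n\in\Lambda$ *dominant* if $c_n\ne0$ and there is $r_n\in(0,R)$ with
$$|c_n|r_n^n\ge2|c_m|r_n^m\qquad\text{for all }m\in\Lambda\setminus\{n\}.$$
For dominant $n<m$, the ratio $|c_m|r^m/(|c_n|r^n)$ increases with $r$. It is at most $1/2$ at $r_n$ and at least $2$ at $r_m$, so $r_n<r_m$. At a fixed radius $r$, the successive dominant terms with $r_n\le r$ thus at least double, and those with $r_n>r$ at least halve. Therefore
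$$\sum_{n\text{ dominant}}|c_n|r^n\le4\mu(g,r).\tag{7}$$

Let $\tilde g$ be the sum of $c_nz^n$ over the nondominant $n\in\Lambda$. If the term omitted in Lemma 3.1 is nondominant, its modulus is at most twice that of a term that is not omitted. Hence $M_2(\tilde g,r)^2\le20M_2(g,r)^2/L$.

Apply Proposition 2.3 to $\tilde g_1,\dots,\tilde g_d$ and $\Lambda$. Together with (7), this gives a $\Lambda$-multiplier $x$ with
$$M_\infty(x*g_i,r)\le C\log(2dL^{2d}/\delta)\sqrt{20/L}\;M_2(g_i,r)+4\mu(g_i,r).$$
Take $L$ large. ∎

## 4. Weighted shifts

Given positive integers $L_k$, $k\ge1$, call sets $\Lambda_k$ **$(L_k)$-separated** if they are pairwise disjoint, $\min\Lambda_k\ge L_k$, and
$$|s-t|\ge\max(L_k,L_l)\quad\text{for distinct }s\in\Lambda_k,\ t\in\Lambda_l.$$
The case $k=l$ is included. The next lemma is known (see [12]); we give a short proof.

**Lemma 4.1.** *Any large sets $A_k$ have large $(L_k)$-separated subsets.*

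*Proof.* We may assume $L_k$ increases. For an integer $m_k\ge2L_k$, let $A_k'$ consist of every $m_k$-th positive element of $A_k$. It has lower density $\delta_k>0$. The set $U_k=A_k'+[-L_k,L_k]$ contains at most $6L_kn/m_k$ integers of $[0,n]$, for every $n$. Choose the $m_l$ inductively so that $6L_l/m_l\le2^{-l}\delta_k$ for all $k<l$. The sets $\Lambda_k=A_k'\setminus\bigcup_{l>k}U_l$ are separated and have lower density at least $\delta_k/2$. ∎

Fix $\rho_k\uparrow R$. The norms $\|f\|_k=\sum|\hat f(n)|\rho_k^n$ define the topology of $H_R$. Fix a dense sequence of polynomials
$$q_k=\sum_{0\le j<d_k}q_{k,j}\gamma_jz^j\qquad(d_k\ge1),$$
each repeated infinitely often, and put $Q_k=\sum_j|q_{k,j}|$. A function $f$ is FHC provided that
$$\{s:\|B^sf-q_k\|_k\le2^{1-k}\}\text{ is large for every }k.\tag{8}$$

### Proof of Theorem 1

Let $g=\sum c_nz^n$ and $\kappa_k=5\cdot2^kd_k$. The sets
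$$A_k=\{s:\|B^sg-\kappa_kq_k\|_k<2^{-k}\}$$
are large. Choose large $(d_k)$-separated subsets $\Lambda_k$.

Put $g_j=\sum_sc_{s+j}z^s$, so that $r^jM_2(g_j,r)\le M_2(g,r)$. Theorem 5 gives $\Lambda_k$-multipliers $x^{(k)}$ with $M_\infty(x^{(k)}*g_j,r)\le5M_2(g_j,r)$ for $j<d_k$. Define
$$f=\sum_k\kappa_k^{-1}\sum_{j<d_k}z^j\,(x^{(k)}*g_j).$$
The $k$-th term is bounded by $2^{-k}M_2(g,r)$ on $|z|=r$. So $f\in H_R$ and $M_\infty(f,r)\le M_2(g,r)$. The windows $[s,s+d_k)$, $s\in\Lambda_k$, are pairwise disjoint, so $|\hat f(n)|\le|c_n|$.

Suppose $x_s^{(k)}=1$. The first $d_k$ coefficients of $B^sf$ are those of $\kappa_k^{-1}B^sg$. The remaining ones are bounded in modulus by those of $B^sg$. Since $\deg q_k<d_k$,
$$\|B^sf-q_k\|_k\le\|B^sg-\kappa_kq_k\|_k<2^{-k}.$$
Thus (8) holds. ∎

### Proof of Theorem 2

Let $B$ be chaotic. For each $k$, all sufficiently large integers $L_k$ satisfy
$$L_k\ge d_k,\qquad(Q_1+\dots+Q_k)\sum_{n\ge L_k}|\gamma_n|\rho_k^n\le2^{-k}.\tag{9}$$
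The following is the usual construction behind the Frequent Hypercyclicity Criterion of Bayart and Grivaux.

**Lemma 4.2.** *Assume (9). Let the sets $\Lambda_k$ be $(L_k)$-separated, and let $x^{(k)}$ be $\Lambda_k$-multipliers. Then*
$$f=\sum_k\sum_{s\in\Lambda_k}x_s^{(k)}\sum_{j<d_k}q_{k,j}\gamma_{s+j}z^{s+j}\tag{10}$$
*belongs to $H_R$ and is FHC.*

*Proof.* The $k$-th term has $\|\cdot\|_k$-norm at most $2^{-k}$, so the series converges. Suppose $x^{(k)}_s=1$. Then $B^s$ annihilates the windows before $s$ and maps the window at $s$ to $q_k$. The later windows give
$$\|B^sf-q_k\|_k\le\sum_lQ_l\sum_{n\ge\max(L_k,L_l)}|\gamma_n|\rho_k^n\le2^{-k}+\sum_{l>k}2^{-l}.$$
So (8) holds. ∎

**Part (i).** Let $f=\sum a_n\gamma_nz^n$ be FHC with $M_p(f,\cdot)\le\psi$. Since $a_n=B^nf(0)$, the set
$$A_k=\{s:|a_{s+j}|>k^2\text{ for all }j<k\}$$
is large. Each index occurs at most $k$ times in the double sum in (1). So the left side of (1) is at most $M_2(f,r)^2\le\psi(r)^2$.

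Conversely, assume (1). Fix $L_k$ as in (9) and integers $m_k\ge\max(d_k,5\cdot2^kQ_k)$. Choose large $(L_k)$-separated sets $\Lambda_k\subset A_{m_k}$. For $j<d_k$, the functions $g_{k,j}=\sum_{s\in\Lambda_k}\gamma_{s+j}z^s$ satisfy $r^jM_2(g_{k,j},r)\le\psi(r)/m_k$. Theorem 5 gives $\Lambda_k$-multipliers with
$$r^jM_\infty(x^{(k)}*g_{k,j},r)\le5\psi(r)/m_k.$$
The FHC function (10) then satisfies $M_\infty(f,r)\le\sum_k5Q_k\psi(r)/m_k\le\psi(r)$.

**Remark 4.3.** This sufficiency proof and Lemma 4.2 use only the triangle inequality on the coefficients $q_{k,j}$. They hold verbatim for holomorphic functions with values in a separable Banach space $X$, with $q_{k,j}\in X$.

**Part (ii).** Fix $k$. Apply Theorem 5 to the functions $\sum_s\gamma_{s+j}z^s$, $j<k$, with $A=\mathbb N$ and $\varepsilon=k^{-2}$. Let $A_k=\{s:x_s=1\}$. By Parseval's identity, the square root of the left side of (1) is at most
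$$k^{3/2}(k^{-2}S+4\mu)\le S+4k^2\mu.$$
This is at most $S+\varphi\mu$ on some interval $[r_k,R)$. After deleting finitely many elements of $A_k$, the left side of (1) is at most $1\le S^2$ on $(0,r_k]$. Now apply (i). If $\mu=o(S)$, take $\varphi=S/\mu$ and rescale.

**Part (iii).** Changing $M_2$, $S$ and $\mu$ by bounded factors, we may replace $|\gamma_n|$ by a positive log-concave sequence $\gamma_n$. Then $r_n=\gamma_n/\gamma_{n+1}\uparrow\infty$ and $\mu(r_n)=\gamma_nr_n^n$. The sequence $a_n=B^nf(0)$ is unbounded, and $M_2(f,r_n)\ge|a_n|\mu(r_n)$. This proves the second assertion.

The set $H=\{n:|a_n|\ge1\}$ is large. Let
$$W_n=\{l:\gamma_lr_n^l\ge\mu(r_n)/2\},$$
a finite interval of integers containing $n$. By log-concavity, $\gamma_lr_n^l\le2^{-i}\mu(r_n)$ when $|l-n|\ge i|W_n|$, for $i\in\mathbb N$. Thus
$$S(r_n)^2\le3|W_n|\mu(r_n)^2,\qquad M_2(f,r_n)^2\ge\tfrac14|H\cap W_n|\mu(r_n)^2.$$

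Suppose $M_2(f,r)=o(S(r))$. Given $\eta>0$, we then have $|H\cap W_n|\le\eta|W_n|$ for $n\ge n_0$. Take a minimal cover of $[n_0,N]$ by intervals $W_n$ with $n_0\le n\le N$. It covers no integer more than twice. Its union is therefore an interval $U\supset[n_0,N]$ with $|H\cap U|\le2\eta|U|$. Letting $N\to\infty$ shows that $H$ has lower density at most $2\eta$. Since $\eta$ is arbitrary, this is a contradiction. ∎

## 5. Proof of Theorem 3

This section uses the square blocks, the Gaussian multiplier and the de la Vallée Poussin polynomials of [7]. Constants $C$ are absolute.

Put $I_m=[m^2,(m+1)^2)\cap\mathbb N$ for $m\ge1$, and $u_n(r)=r^n/n!$. For $n=m^2+i\in I_m$,
$$u_n(r)=\frac{m^{2m^2}}{(m^2)!}\Big(\frac r{m^2}\Big)^n\lambda_i,\qquad\lambda_i=\prod_{l=1}^i\Big(1+\frac l{m^2}\Big)^{-1}\in[e^{-3},1].\tag{11}$$
We need three facts.

**(a)** *A set $H$ is large if and only if $\mathcal M=\{m:|H\cap I_m|\ge\delta m\}$ is large for some $\delta>0$.*

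Indeed, with $h=|\mathcal M\cap[1,M]|$,
$$\delta h^2/2\le|H\cap[1,(M+1)^2)|\le\delta M^2+3Mh.$$

**(b)** *If $P=\sum_{n=a}^bp_nz^n$ with $a,b\in I_m$, then*
$$M_p\Big(\sum p_nz^n/n!,\,r\Big)\le C\,M_p(P,1)\,(u_a(r)+u_b(r)).$$

Taking logarithms gives $\lambda_i=e^{-i^2/(2m^2)}+O(1/m)$ for $0\le i\le2m$. The Gaussian is the Fourier transform of a probability measure, and the errors have bounded $\ell^1$ norm. So multiplying the coefficients by $\lambda_i$ is uniformly bounded on $L^p$. Now use (11) and the inequality $M_p(Q,t)\le\max(t^a,t^b)M_p(Q,1)$ for polynomials $Q$ with spectrum in $[a,b]$. That inequality follows from the monotonicity of the means of $z^{-a}Q(z)$ and $z^bQ(1/z)$.

**(c)** *If $\mathcal M$ contains no two consecutive integers and $n_m\in I_m$ for $m\in\mathcal M$, then*
$$\sum_{m\in\mathcal M}n_m^\theta u_{n_m}(r)\le4\sup_{m\in\mathcal M}n_m^\theta u_{n_m}(r).$$

Let $\ell(n)=\log(n^\theta u_n(r))$ and $\Delta(n)=\ell(n+1)-\ell(n)$. Then $\Delta(n)-\Delta(n+1)\ge1/(n+2)$. Suppose $n_m<n_{m'}$ lie on the same side of the maximum of $\ell$. The increments between them have one sign, and they include the $2m+3$ increments indexed by $I_{m+1}$. Hence
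$$|\ell(n_{m'})-\ell(n_m)|\ge\frac{(m+1)(2m+3)}{(m+2)^2}\ge1.$$
Summing two geometric series gives (c).

**Necessity.** Let $f=\sum a_nz^n/n!$ be FHC with $M_p(f,\cdot)\le\psi$. Cauchy's estimate gives $|a_n|\le\beta_n$, which settles the case $p=1$.

Let $p>1$. Since $1/(2\theta)=\max(2,p')$, where $p'$ is the conjugate exponent, Parseval's identity and the Hausdorff–Young inequality give
$$\psi(r)\ge\|(a_nu_n(r))_n\|_{\ell^{1/(2\theta)}}.$$
The set $H=\{n:|a_n|\ge1\}$ is large. Take $\delta$ and $\mathcal M$ from (a). For $m\in\mathcal M$, at least half of the elements $n$ of $H\cap I_m$ have at least a quarter of $H\cap I_m$ on each side, counting $n$ itself. By (11), for each $r$ all indices $l\in I_m$ on one of the two sides satisfy $u_l(r)\ge e^{-3}u_n(r)$. Hence
$$\psi(r)\ge e^{-3}(\delta m/4)^{2\theta}u_n(r)\qquad(r>0).$$
So $\beta_n\ge\varepsilon n^\theta$ for these $n$, with a fixed $\varepsilon>0$. They form a large set by (a).

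**Sufficiency.** By Theorem 1 we may assume $p\le2$, so that $2\theta=1/p'$. We can choose numbers $\varepsilon_k>0$, large sets $E_k$, and integers $L_k$ satisfying (9), such that
$$n^\theta u_n(r)\le\psi(r)/\varepsilon_k\quad(n\in E_k,\ r>0),\qquad Q_kL_k^{-2\theta}/\varepsilon_k\le2^{-k}.\tag{12}$$
For $p>1$, take $\varepsilon_k=\varepsilon$ and $L_k$ large. For $p=1$, take $\varepsilon_k$ large.

By (a), there are $\delta_k\in(0,1]$ and large sets $\mathcal M_k$ with
$$|E_k\cap I_m|\ge\delta_km\ge16L_k\qquad(m\in\mathcal M_k).$$
By Lemma 4.1 we may assume that these sets are disjoint and that their union contains no two consecutive integers.

Let $\mathcal F_h=\sum_{|i|<h}(1-|i|/h)z^i$ and $V_h=z^{2h}(2\mathcal F_{2h}-\mathcal F_h)$. The polynomial $V_h$ has degree at most $4h$. Its coefficients lie in $[0,1]$, and $2h+1$ of them equal $1$. Its $L^1$ norm is at most $3$ and its $L^2$ norm is at most $2\sqrt h$. By Hölder's inequality, $M_p(V_h,1)\le3h^{2\theta}$.

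For $m\in\mathcal M_k$, let $n_m^-$ and $n_m^+$ be the least and greatest elements of $E_k\cap I_m$. With $h=\lfloor\delta_km/(8L_k)\rfloor$, put
$$P_m(z)=z^{n_m^-}V_h(z^{L_k})\sum_{j<d_k}q_{k,j}z^j,\qquad f=\sum_k\sum_{m\in\mathcal M_k}\sum_n\widehat{P_m}(n)\frac{z^n}{n!}.$$
The spectrum of $P_m$ lies in $[n_m^-,n_m^+]$, because $4hL_k+d_k\le\delta_km$. Also $M_p(P_m,1)\le3Q_k(m/L_k)^{2\theta}$ and $m^{2\theta}\le(n_m^\pm)^\theta$. Facts (b) and (c), together with (12), give
$$M_p(f,r)\le C\sum_kQ_kL_k^{-2\theta}\psi(r)/\varepsilon_k\le C\psi(r).$$

Finally, $f$ has the form (10), with $\Lambda_k$ consisting of the points $n_m^-+iL_k$ for $m\in\mathcal M_k$ and $0\le i\le4h$. Points in blocks $m<m'$ are at least $2m'-1$ apart, and $m\ge L_k$ on $\mathcal M_k$. So these sets are $(L_k)$-separated. For $m\in\mathcal M_k$, the multiplier equals $1$ at no fewer than $\delta_km/(8L_k)$ points of $I_m$. By (a), it equals $1$ on a large set. By Lemma 4.2, $f$ is FHC, and $f/C$ has the required growth. ∎

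## 6. Proof of Theorem 4

Let $\Sigma$ be the unit sphere of $\mathbb R^{N-1}$, with normalized measure $\sigma$, and let $X=C(\Sigma)$. By Theorem 2, the function $\psi=S$ satisfies (1) for $D$. By Remark 4.3, there is an $X$-valued entire function $F$, FHC for $D$, with
$$\|F(z)\|\le Ce^{|z|}(1+|z|)^{-1/4}.$$

For $x=(x_1,x')$ and an $X$-valued entire function $G$, define the Whittaker-type integral
$$WG(x)=\operatorname{Re}\int_\Sigma\big[(1-D^2)^{N-2}G\big](x_1+ix'\cdot\omega)(\omega)\,d\sigma(\omega).$$
The map $W$ is continuous into the space of harmonic functions, and $WD=\partial_1W$.

We check that its range is dense. The operator $1-D^2$ is bijective on $X$-valued polynomials. Approximating point masses, we see that the closure of the range contains $\operatorname{Re}\big(a(x_1+ix'\cdot\omega)^n\big)$ for all $a\in\mathbb C$, $\omega\in\Sigma$ and $n$. It suffices to show that these powers span the complex homogeneous harmonic polynomials of degree $n$.

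The pairing $(P,Q)\mapsto P(\partial)Q$ is nondegenerate on that space. If $P$ annihilates all the powers, then $P(1,i\omega)=0$ on $\Sigma$. Write $P\equiv P_0(x')+x_1P_1(x')$ modulo $\sum x_j^2$, with $P_0$ and $P_1$ homogeneous of opposite parity. Evaluating at $(1,\pm i\omega)$ gives $P_0=P_1=0$. A harmonic polynomial divisible by $\sum x_j^2$ is zero, so $P=0$.

Thus $W$ has dense range, and $h=WF$ is FHC for $\partial_1$. It remains to estimate $h$.

Let $|z|=t\ge4$ and $\lambda=\bar z/t$. On the disc $|\zeta-z|\le\sqrt t$ we have $|\zeta|-\operatorname{Re}(\lambda\zeta)\le1$. Cauchy's estimates for $e^{-\lambda\zeta}F(\zeta)$ give
$$\|(D-\lambda)^jF(z)\|\le C_je^tt^{-1/4-j/2}.$$
Now $1-D^2=(1-\lambda^2)-2\lambda(D-\lambda)-(D-\lambda)^2$ and $|1-\lambda^2|=2|\operatorname{Im}z|/t$. Therefore
$$\|(1-D^2)^{N-2}F(z)\|\le Ce^tt^{3/4-N/2}\big(1+|\operatorname{Im}z|/\sqrt t\big)^{N-2}.\tag{13}$$

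Let $|x|=r\ge8$, $y=|x'|/\sqrt r$ and $z=x_1+ix'\cdot\omega$. Let $\phi$ be the angle between $x'$ and $\omega$, using any fixed direction if $x'=0$. Then
$$|z|=(r^2-|x'|^2\sin^2\phi)^{1/2}\le r-\tfrac12y^2\sin^2\phi.$$
The points with $|z|\le r/2$ contribute $O(e^{r/2})$ to $h(x)$. By (13), the others contribute at most
$$Ce^rr^{3/4-N/2}(1+y)^{N-2}\int_0^\pi e^{-\frac12y^2\sin^2\phi}\sin^{N-3}\phi\,d\phi.$$
The integral is $O((1+y)^{2-N})$. Hence $|h(x)|\le Ce^rr^{3/4-N/2}$ for $r\ge8$, and for all $r>0$ after enlarging $C$. Rescaling $h$ completes the proof. ∎

## References

1. K. Agneessens, *Rate of growth of frequently hypercyclic random functions for weighted shifts*, Complex Anal. Oper. Theory 19 (2025).
2. K. Agneessens, K.-G. Grosse-Erdmann, *Rate of growth of random analytic functions, with an application to linear dynamics*, arXiv:2409.04235.
3. K. Azuma, *Weighted sums of certain dependent random variables*, Tôhoku Math. J. 19 (1967).
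4. L. Bernal-González, A. Bonilla, *Rate of growth of hypercyclic and frequently hypercyclic functions for the Dunkl operator*, arXiv:1508.07180.
5. O. Blasco, A. Bonilla, K.-G. Grosse-Erdmann, *Rate of growth of frequently hypercyclic functions*, Proc. Edinb. Math. Soc. 53 (2010).
6. J. Bonet, A. Bonilla, *Chaos of the differentiation operator on weighted Banach spaces of entire functions*, Complex Anal. Oper. Theory 7 (2013).
7. D. Drasin, E. Saksman, *Optimal growth of frequently hypercyclic entire functions*, arXiv:1109.0488.
8. C. Gilmore, E. Saksman, H.-O. Tylli, *Optimal growth of harmonic functions frequently hypercyclic for the partial differentiation operator*, arXiv:1708.08764.
9. K.-G. Grosse-Erdmann, *Hypercyclic and chaotic weighted shifts*, Studia Math. 139 (2000).
10. K. de Leeuw, J.-P. Kahane, Y. Katznelson, *Sur les coefficients de Fourier des fonctions continues*, C. R. Acad. Sci. Paris 285 (1977).
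11. S. Lovett, R. Meka, *Constructive discrepancy minimization by walking on the edges*, SIAM J. Comput. 44 (2015); arXiv:1203.5747.
12. Ö. Martin, Q. Menet, Y. Puig, *Disjoint frequently hypercyclic pseudo-shifts*, arXiv:2106.01409.
13. A. Mouze, *Growth of entire functions: from frequent hypercyclicity to hypercyclicity for the differentiation operator*, arXiv:2506.12763.
14. A. Mouze, V. Munnier, *Growth of frequently hypercyclic functions for some weighted Taylor shifts on the unit disc*, Canad. Math. Bull. 64 (2021); the result is restated in arXiv:2212.03159, Theorem 1.1(2).
15. M. Nikula, *Frequent hypercyclicity of random entire functions for the differentiation operator*, arXiv:1209.6209.
16. J. Spencer, *Six standard deviations suffice*, Trans. Amer. Math. Soc. 289 (1985).
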